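\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{palatino}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title{Pinned configuration sets via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi:X\times Y\to\R^p$ be a smooth map whose generalized Radon transforms are uniformly smoothing on $L^2$-Sobolev spaces. Greenleaf, Palsson, Pham, and Psaromiligkos found thresholds for $\dim_HA+\dim_HB$ above which one of the pinned sets
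\[
\Delta_\Phi^y(A)=\{\Phi(x,y):x\in A\},\qquad y\in B,
\]
has positive Lebesgue measure, or has an interior point. We give a short proof of their theorem, with the same hypotheses and thresholds. It interpolates between two estimates: one is the smoothing hypothesis followed by a trace inequality, and the other is the chain rule. No Littlewood--Paley decomposition, almost orthogonality, or oscillatory integral estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pinned configuration sets}
Fix integers $d_X,d_Y\geq2$ and $1\leq p\leq\min\{d_X,d_Y\}$, open sets $X\subset\R^{d_X}$ and $Y\subset\R^{d_Y}$, and a smooth map $\Phi:X\times Y\to\R^p$ with
\begin{equation}\label{eq:rank}
\rank D_x\Phi=\rank D_y\Phi=p\qquad\text{on }X\times Y.
\end{equation}
A compact set $A\subset X$ and a pin $y\in Y$ determine the \emph{pinned configuration set}
\[
\Delta_\Phi^y(A):=\{\Phi(x,y):x\in A\}\subset\R^p.
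\]
The problem is to decide how large $A$ and a compact set of pins $B\subset Y$ must be before one of these sets is forced to have positive measure, or to contain a ball.

The model case is $\Phi(x,y)=|x-y|$ on $\R^d$. When $\dim_HA>\frac{d+1}{2}$, the set of all distances between points of $A$ has positive measure by a theorem of Falconer \cite{Falconer}, and contains an interval by a theorem of Mattila and Sj\"olin \cite{MS}. Greenleaf, Iosevich, and Taylor \cite{GIT} extended the second result to general maps $\Phi$, under a smoothing hypothesis that we now describe.

Take a nonnegative $\chi\in C_0^\infty(X\times Y)$ with $\chi=1$ near $A\times B$, and a bounded open set $W\subset\R^p$ containing $\Phi(\supp\chi)$. The \emph{generalized Radon transforms} of $\Phi$ are
\begin{equation}\label{eq:Radon}
\calR_\bt f(y)=\int_{\{x:\,\Phi(x,y)=\bt\}}f(x)\chi(x,y)\,d\sigma_{y,\bt}(x),\qquad\bt\in\R^p,
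\end{equation}
where $\sigma_{y,\bt}$ is the Leray measure, so that $dx=d\sigma_{y,\bt}\,d\bt$ for each $y$. They vanish for $\bt\notin W$. The family is \emph{smoothing of order $\alpha_\Phi$} if
\begin{equation}\label{eq:smoothing}
\sup_{\bt\in W}\|\calR_\bt\|_{L^2_s(X)\to L^2_{s+\alpha_\Phi}(Y)}<\infty\qquad\text{for every }s\in\R.
\end{equation}

The purpose of this paper is to give a simple proof of the following result of Greenleaf, Palsson, Pham, and Psaromiligkos.

\begin{theorem}[{\cite[Theorem 1.1]{GPPP}}]\label{thm:main}
Let $A\subset X$ and $B\subset Y$ be compact sets of positive Hausdorff dimension. Let $\Phi$ satisfy \eqref{eq:rank}, and let \eqref{eq:smoothing} hold with $0<\alpha_\Phi\leq(\min\{d_X,d_Y\}-p)/2$.
\begin{itemize}
\item[(i)] If $\dim_HA+\dim_HB>d_X+d_Y-2\alpha_\Phi$, then $\calL^p(\Delta_\Phi^y(A))>0$ for some $y\in B$.
\item[(ii)] If $\alpha_\Phi>p/2$ and $\dim_HA+\dim_HB>d_X+d_Y-2\alpha_\Phi+p$, then $\Delta_\Phi^y(A)$ contains an open ball for some $y\in B$.
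\end{itemize}
\end{theorem}

\begin{remark}
As in \cite{GPPP}, the conclusions hold for almost every pin with respect to a Frostman measure on $B$. Our proof makes no use of the rank of $D_y\Phi$ or of the upper bound on $\alpha_\Phi$. It uses \eqref{eq:smoothing} once, for a single value of $s$, and only in mean square over $\bt$.
\end{remark}

For Euclidean distances, both parts of the theorem go back to Peres and Schlag \cite{PS}. Iosevich, Taylor, and Uriarte-Tuero \cite{ITU} derived pinned positive measure results from Sobolev bounds for $\calR_\bt$, and Iosevich and Liu \cite{IL} brought in local smoothing. Palsson and Psaromiligkos \cite[Proposition 3.1]{PP} treated the case $p=1$ of both parts, assuming that the smoothing estimate is uniform over a class of amplitudes.

\subsection{The interpolation argument}
Let $\mu$ and $\lambda$ be Frostman measures on $A$ and $B$, and let $\nu_y$ be the image of $\mu$ under $\Phi(\cdot,y)$. Following the papers above, we show that $\nu_y\in L^2_\beta(\R^p)$ for $\lambda$-a.e.\ $y$, with $\beta>p/2$ in case (ii). Formally $\nu_y(\bt)=\calR_\bt\mu(y)$. The difficulty is that \eqref{eq:smoothing} provides derivatives in $y$, while the conclusion requires derivatives in $\bt$.

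In \cite{GPPP}, this is handled by decomposing both $\mu$ and $\calR_\bt\mu$ dyadically in frequency. An almost orthogonality lemma for Fourier integral operators \cite[Lemma 3.3]{GPPP} matches the frequencies in $x$ and $y$, and a separate nonstationary phase argument bounds the frequency in $\bt$. The proof in \cite{PP} uses the same decompositions, and regards $\partial_t\calR_t$ as a Fourier integral operator of one higher order.

We observe that all of these steps can be omitted. Consider the map from $f$ to the function $(y,\bt)\mapsto\calR_\bt f(y)$. By \eqref{eq:smoothing} and a trace inequality, it is bounded
\[
L^2_{-a}\longrightarrow L^2(d\lambda;L^2(\R^p))
\]
with an explicit gain $a$. By the chain rule, it is bounded
\[
L^2_N\longrightarrow L^2(d\lambda;L^2_N(\R^p))
\]
for every positive integer $N$. The second bound has no gain at all. However, when we interpolate to obtain $\beta$ derivatives in $\bt$, it enters only with weight $\beta/N$. For large $N$, therefore, almost all of the gain $a$ survives.

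The ingredients are not new. The first bound appears in \cite[proof of Lemma 5.1]{GPPP}, where it is used for slicing, and it is close to the Sobolev pairing in \cite{GIT}. The interpolation inequality is due to Stein and Weiss \cite{SW}. Proving regularity of a measure by interpolating a good estimate of low order with a crude one of high order is a known device in probability; see Bally and Caramellino \cite{BC}. Sobolev duality and interpolation are also combined in the work of Cheong, Pham, and Shen \cite{CPS} on packing problems, where the same gain is proved at both endpoints. Our contribution is the observation that, for Theorem~\ref{thm:main}, the chain rule suffices as the second endpoint.

Section~\ref{sec:background} states the two facts that we quote, Frostman's lemma and the Fourier formula for energy. Section~\ref{sec:proof} contains the proof of the theorem, including the trace and interpolation inequalities.

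\section{Background on Sobolev spaces and dimensions of sets}\label{sec:background}

\subsection{Sobolev spaces}
We write $\widehat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The space $L^2_s(\R^n)$ has the norm
\[
\|f\|_{L^2_s}=\|\langle\xi\rangle^s\widehat f\,\|_{L^2},
\]
and contains $C_0^\infty(\R^n)$ as a dense subspace. Because $\chi$ has compact support in $X\times Y$, the norms in \eqref{eq:smoothing} may be taken over $\R^{d_X}$ and $\R^{d_Y}$.

\subsection{Dimensions of sets}
For $0<s<n$ and a finite positive measure $\omega$ on $\R^n$ with compact support, put
\[
I_s(\omega)=\iint\frac{d\omega(z)\,d\omega(z')}{|z-z'|^s},
\qquad
U_s(\omega)=\sup_{z\in\R^n}\int\frac{d\omega(z')}{|z-z'|^s}.
\]
The formula $I_s(\omega)=c(n,s)\int|\widehat\omega(\xi)|^2|\xi|^{s-n}\,d\xi$ \cite[Theorem 3.10]{Mattila} gives
\begin{equation}\label{eq:energy}
\|\omega\|_{L^2_{(s-n)/2}}^2\lesssim I_s(\omega).
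\end{equation}

Let $E\subset\R^n$ be compact and let $0<s<s'<\dim_HE$. By Frostman's lemma \cite[Theorem 2.7]{Mattila}, $E$ carries a probability measure $\omega$ with $\omega(B(z,\rho))\lesssim\rho^{s'}$ for all $z$ and $\rho>0$. For this measure,
\begin{equation}\label{eq:Frostman}
I_s(\omega)\leq U_s(\omega)=\sup_z\,s\int_0^\infty\omega(B(z,\rho))\,\rho^{-s-1}\,d\rho<\infty.
\end{equation}

\section{Regularity of pinned configuration measures}\label{sec:proof}

We keep the hypotheses on $\Phi$ from Theorem~\ref{thm:main}. Given a probability measure $\mu$ on $A$ and a pin $y\in B$, let $\nu_y$ be the pushforward of $\mu$ under $\Phi(\cdot,y)$. It is a probability measure on the compact set $\Delta_\Phi^y(A)$.

\begin{proposition}\label{prop:main}
Let $0<s_\mu<d_X$ and $0<s_\lambda<d_Y$. Let $\mu$ and $\lambda$ be probability measures on $A$ and $B$ with $I_{s_\mu}(\mu)<\infty$ and $U_{s_\lambda}(\lambda)<\infty$. If
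\[
0<\beta<\eta:=\alpha_\Phi+\frac{s_\mu+s_\lambda-d_X-d_Y}{2},
\]
then
\[
\int_B\|\nu_y\|_{L^2_\beta(\R^p)}^2\,d\lambda(y)<\infty.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming the proposition]
Choose positive exponents $s_\mu<\dim_HA$ and $s_\lambda<\dim_HB$ so that $\eta>0$ in case (i) and $\eta>p/2$ in case (ii). Take $\mu$ and $\lambda$ from \eqref{eq:Frostman}.

In case (i), the proposition shows that $\nu_y$ has an $L^2$ density for $\lambda$-a.e.\ $y$, so $\Delta_\Phi^y(A)$ is not a null set. In case (ii), take $p/2<\beta<\eta$. For $\lambda$-a.e.\ $y$, Cauchy--Schwarz gives $\widehat{\nu_y}\in L^1(\R^p)$, so $\nu_y$ has a continuous density. The set where this density is positive is open, nonempty, and contained in $\Delta_\Phi^y(A)$.
\end{proof}

We need two classical lemmas, and include their proofs. The first is a trace inequality (see \cite[Chapter 7]{AH}); the Schur test argument for it is also used in \cite{ITU}.

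\begin{lemma}\label{lem:trace}
Let $0<s<n$, and let $\lambda$ be a compactly supported probability measure on $\R^n$ with $U_s(\lambda)<\infty$. Then
\[
\|h\|_{L^2(d\lambda)}\lesssim\|h\|_{L^2_{(n-s)/2}},\qquad h\in C_0^\infty(\R^n).
\]
\end{lemma}

\begin{proof}
Let $g\geq0$ be bounded and Borel. Since $2g(z)g(z')\leq g(z)^2+g(z')^2$, we have $I_s(g\lambda)\leq U_s(\lambda)\|g\|_{L^2(d\lambda)}^2$. By Parseval's formula and \eqref{eq:energy},
\[
\Big|\int hg\,d\lambda\Big|\leq\|h\|_{L^2_{(n-s)/2}}\|g\lambda\|_{L^2_{(s-n)/2}}\lesssim\|h\|_{L^2_{(n-s)/2}}\|g\|_{L^2(d\lambda)}.
\]
This extends to complex $g$ by splitting it into four nonnegative parts. Now take $g=\overline h$.
\end{proof}

The second is a case of the Stein--Weiss theorem \cite{SW}. The proof is Peetre's $K$-method; compare \cite[Section 5.4]{BL}.

\begin{lemma}\label{lem:interpolation}
Let $w$ be a positive measurable function on a $\sigma$-finite measure space $\Omega$, and let $s_0<s_1$. Suppose that a linear map $T:L^2_{s_0}(\R^n)\to L^2(\Omega)$ satisfies
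\[
\|Tf\|_{L^2(\Omega)}\lesssim\|f\|_{L^2_{s_0}},\qquad\|wTf\|_{L^2(\Omega)}\lesssim\|f\|_{L^2_{s_1}}.
\]
Then $\|w^\theta Tf\|_{L^2(\Omega)}\lesssim\|f\|_{L^2_{(1-\theta)s_0+\theta s_1}}$ for $0<\theta<1$.
\end{lemma}

\begin{proof}
Put $v(\xi)=\langle\xi\rangle^{s_1-s_0}$. For $u>0$, write $f=f_0+f_1$ with $\widehat{f_1}=\widehat f\,\mathbf 1_{\{uv\leq1\}}$. Then, uniformly in $u$,
\begin{align*}
\int_\Omega\min\{1,uw\}^2|Tf|^2
&\leq2\|Tf_0\|_{L^2(\Omega)}^2+2u^2\|wTf_1\|_{L^2(\Omega)}^2\\
&\lesssim\int_{\R^n}\min\{1,uv\}^2|\widehat f(\xi)|^2\langle\xi\rangle^{2s_0}\,d\xi.
\end{align*}
Integrate both sides against $u^{-1-2\theta}\,du$. The lemma follows from Tonelli's theorem, because
\[
\int_0^\infty\min\{1,uc\}^2\,u^{-1-2\theta}\,du=\frac{c^{2\theta}}{2\theta(1-\theta)},\qquad c>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Give $\Omega=B\times\R^p$ the measure $d\lambda(y)\,d\tau$. For a distribution $f$ on $\R^{d_X}$, define a continuous function on $\Omega$ by
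\[
Tf(y,\tau)=\int e^{-2\pi i\tau\cdot\Phi(x,y)}\chi(x,y)f(x)\,dx,
\]
where the integral means the action of $f$ on a test function. Since $\chi=1$ on $A\times B$, we have $T\mu(y,\cdot)=\widehat{\nu_y}$. Thus we must show that $\langle\tau\rangle^\beta T\mu\in L^2(\Omega)$.

Put $r=(d_Y-s_\lambda)/2$ and $a=\alpha_\Phi-r$. We claim that
\begin{align}
\|\langle\tau\rangle^NTf\|_{L^2(\Omega)}&\lesssim_N\|f\|_{L^2_N},\qquad N=1,2,\ldots,\label{eq:high}\\
\|Tf\|_{L^2(\Omega)}&\lesssim\|f\|_{L^2_{-a}}.\label{eq:low}
\end{align}
If $f_k\to f$ in a Sobolev space, then $Tf_k\to Tf$ pointwise. By Fatou's lemma, it is therefore enough to prove both estimates for $f\in C_0^\infty(\R^{d_X})$. For such $f$, the identity $dx=d\sigma_{y,\bt}\,d\bt$ shows that $Tf(y,\cdot)$ is the Fourier transform of $\bt\mapsto\calR_\bt f(y)$.

\emph{Proof of \eqref{eq:high}.}
Since $\rank D_x\Phi=p$, near each point of $\supp\chi$ we can select $d_X-p$ of the coordinates of $x$, denoted by $z$, so that $(x,y)\mapsto(\Phi(x,y),z,y)$ is a diffeomorphism. Write its inverse as $x=\Psi(\bt,z,y)$. A partition of unity expresses $\calR_\bt f(y)$ as a finite sum of terms
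\[
G(\bt,y)=\int f(\Psi(\bt,z,y))\,b(\bt,z,y)\,dz,
\]
where $b$ is smooth, independent of $f$, and compactly supported in the domain of $\Psi$. In particular, $\calR_\bt f(y)$ is smooth and compactly supported in $(\bt,y)$. For $|\gamma|\leq N$, the chain rule and Cauchy--Schwarz in $z$ give
\[
\int|\partial_\bt^\gamma G(\bt,y)|^2\,d\bt
\lesssim_N\sum_{|\delta|\leq N}\iint\mathbf 1_{\supp b}\,|(\partial^\delta f)\circ\Psi|^2\,dz\,d\bt
\lesssim_N\|f\|_{L^2_N}^2.
\]
The last step is the change of variables $x=\Psi(\bt,z,y)$, whose Jacobian is bounded away from zero on $\supp b$. The constants do not depend on $y$, so Plancherel's theorem in $\bt$ and integration against $\lambda$ yield \eqref{eq:high}.

\emph{Proof of \eqref{eq:low}.}
Apply in turn Plancherel's theorem, Lemma~\ref{lem:trace}, and \eqref{eq:smoothing} with $s=-a$:
\[
\|Tf\|_{L^2(\Omega)}^2=\int_W\|\calR_\bt f\|_{L^2(d\lambda)}^2\,d\bt
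\lesssim\int_W\|\calR_\bt f\|_{L^2_r}^2\,d\bt
\lesssim\|f\|_{L^2_{-a}}^2.
\]

\emph{Interpolation.}
Note that $\eta-a=(s_\mu-d_X)/2<0$. Hence $a>0$, and $\mu\in L^2_{\eta-a}$ by \eqref{eq:energy}. Choose an integer $N>\beta$ so large that $\beta+a\beta/N\leq\eta$. We use Lemma~\ref{lem:interpolation} with $s_0=-a$, $s_1=N$, $w=\langle\tau\rangle^N$, and $\theta=\beta/N$. Then $w^\theta=\langle\tau\rangle^\beta$, and
\[
(1-\theta)s_0+\theta s_1=\beta+\frac{a\beta}{N}-a\leq\eta-a.
\]
We conclude that
\[
\|\langle\tau\rangle^\beta T\mu\|_{L^2(\Omega)}\lesssim\|\mu\|_{L^2_{\eta-a}}<\infty.\qedhere
\]
\end{proof}

\begin{remark}
If $\lambda(B(y,\rho))\lesssim\rho^{s_\lambda}$, then $U_s(\lambda)<\infty$ for all $0<s<s_\lambda$, as in \eqref{eq:Frostman}. Since the inequality $\beta<\eta$ is strict, Proposition~\ref{prop:main} holds for these measures as well. This recovers the almost everywhere statement \cite[Proposition 3.1]{GPPP} in full.
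\end{remark}

\begin{thebibliography}{99}

\bibitem{AH}
D.~R. Adams and L.~I. Hedberg,
\emph{Function spaces and potential theory},
Grundlehren Math. Wiss., vol.~314, Springer, 1996.

\bibitem{BC}
V.~Bally and L.~Caramellino,
\emph{Convergence and regularity of probability laws by using an interpolation method},
Ann. Probab. \textbf{45} (2017); arXiv:1409.3118.

\bibitem{BL}
J.~Bergh and J.~L\"ofstr\"om,
\emph{Interpolation spaces. An introduction},
Grundlehren Math. Wiss., vol.~223, Springer, 1976.

\bibitem{CPS}
D.~Cheong, T.~Pham, and C.-Y. Shen,
\emph{Packing sets by rigid motions and similarities},
arXiv:2611.15402 (2026).

\bibitem{Falconer}
K.~J. Falconer,
\emph{On the Hausdorff dimensions of distance sets},
Mathematika \textbf{32} (1985), 206--212.

\bibitem{GIT}
A.~Greenleaf, A.~Iosevich, and K.~Taylor,
\emph{Configuration sets with nonempty interior},
J. Geom. Anal. \textbf{31} (2021), 6662--6680.

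\bibitem{GPPP}
A.~Greenleaf, E.~A. Palsson, M.-Q. Pham, and G.~Psaromiligkos,
\emph{Pinned configuration sets and slicing theorems via Fourier integral operators},
arXiv:2610.32088 (2026).

\bibitem{IL}
A.~Iosevich and B.~Liu,
\emph{Pinned distance problem, slicing measures, and local smoothing estimates},
Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1706.09851.

\bibitem{ITU}
A.~Iosevich, K.~Taylor, and I.~Uriarte-Tuero,
\emph{Pinned geometric configurations in Euclidean space and Riemannian manifolds},
arXiv:1610.00349 (2016).

\bibitem{Mattila}
P.~Mattila,
\emph{Fourier analysis and Hausdorff dimension},
Cambridge Stud. Adv. Math., vol.~150, Cambridge University Press, 2015.

\bibitem{MS}
P.~Mattila and P.~Sj\"olin,
\emph{Regularity of distance measures and sets},
Math. Nachr. \textbf{204} (1999), 157--162.

\bibitem{PP}
E.~A. Palsson and G.~Psaromiligkos,
\emph{Pinned nonempty interior and volumes of simplices},
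arXiv:2607.20416 (2026).

\bibitem{PS}
Y.~Peres and W.~Schlag,
\emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions},
Duke Math. J. \textbf{102} (2000), 193--251.

\bibitem{SW}
E.~M. Stein and G.~Weiss,
\emph{Interpolation of operators with change of measures},
Trans. Amer. Math. Soc. \textbf{87} (1958), 159--172.

\end{thebibliography}

\end{document}
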